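\documentclass[preprint,12pt,authoryear]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{frontmatter}

\title{A Height Formula for Inverse Powers of Spanning-Tree Polynomials of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

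\begin{abstract}
Scott and Sokal posed the problem of deciding when an inverse power \(T_G^{-\beta}\) of the spanning-tree polynomial of a connected graph is completely monotone. Salazar showed that this holds whenever \(\tw(G)\le k\) and the positive exponent satisfies
\[
        \beta>\frac{k-1}{2}.
\]
We deduce this theorem from one explicit identity. Up to a constant, \(T_G^{-\beta}\) is the Gaussian integral over placements of the vertices in \(\R^k\), weighted by a power of a product of simplex heights.

The identity is checked by completing squares and rescaling. The proof needs no Riesz/Wishart integral, no recursive construction of measures and no limit from chordal graphs. Beyond elementary linear algebra and integration, it quotes only the matrix-tree theorem.
\end{abstract}

\end{frontmatter}

\section{Introduction and motivation}

The spanning-tree polynomial of a finite connected graph \(G=(V,E)\) is
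\begin{equation}
        T_G(x)=\sum_{T}\prod_{e\in T}x_e ,
\end{equation}
where \(T\) runs over the spanning trees of \(G\). For \(\beta>0\), write \(G\in\calG_\beta\) if \(T_G^{-\beta}\) is completely monotone on \((0,\infty)^E\). \citet{ScottSokal2014} determined \(\calG_\beta\) for \(\beta<1\) and showed that it contains every graph when \(2\beta\) is an integer. They left open the range \(1<\beta<3/2\), even for \(K_5-e\) and the four-spoke wheel \(W_4\).

\citet{Salazar2026} settled both graphs by proving that
\begin{equation}\label{eq:criterion}
        \tw(G)\le k
        \quad\text{and}\quad
        \beta>\frac{k-1}{2}
        \qquad\Longrightarrow\qquad
        G\in\calG_\beta .
\end{equation}
That proof, the only earlier one we know, constructs a representing measure in stages. It starts from the Riesz/Wishart measure of a clique. For each further vertex it chooses a measurable frame, enlarges the ambient Euclidean space and pushes the measure forward. This handles chordal graphs, and the other graphs are reached by chordal completion and a limit.

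Here we prove \eqref{eq:criterion} by writing the measure down at the outset. Number the vertices \(0,\dots,n\) from the root of a tree decomposition outwards, and place them at points \(\xi_0=0,\xi_1,\dots,\xi_n\) of \(\R^k\). The \emph{height} of vertex \(j\) is its distance from the affine span of the earlier vertices that share a bag with it. If \(H(\xi)\) is the product of the heights, then
\begin{equation}\label{eq:intro-formula}
        T_G(x)^{-\beta}
        =\mathrm{const}\cdot\int_{(\R^k)^n}
        \exp\Bigl(-\sum_{ij\in E}x_{ij}\|\xi_i-\xi_j\|^2\Bigr)
        H(\xi)^{2\beta-k}\,d\xi .
\end{equation}
Since \(H\) does not depend on \(x\), complete monotonicity can be read off.

The reason for \eqref{eq:intro-formula} is homogeneity. Once the squares are completed, each \(\xi_j\) carries a Gaussian factor \(\exp(-d_j\|\xi_j-m_j\|^2)\), and \(d_1\cdots d_n=T_G(x)\). The center \(m_j\) varies with \(x\), but it always lies in the subspace from which the height of \(j\) is measured. The height is therefore homogeneous about \(m_j\), and the integral over \(\xi_j\) is a constant times \(d_j^{-\beta}\).

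Several of the ideas involved have earlier sources. The unweighted case \(2\beta=k\) is the classical Gaussian integral behind the half-integer result of Scott and Sokal. Like \citet{Salazar2026}, we use squared distances as Laplace variables and remove one vertex at a time. Completing a square is the Schur complement behind the star--mesh step of that paper, and Lemma~\ref{lem:scaling}, in polar coordinates, is the computation behind its Gaussian star kernel. Our contribution is the weight \(H\), which keeps all the vertices in one space \(\R^k\) and leaves no measure to be constructed. Successive heights of Gaussian vectors go back to \citet{Bartlett1933}. The function \(H^2\) is an affine analogue of the ratio of clique and separator determinants in the Wishart laws of \citet{DawidLauritzen1993} and \citet{LetacMassam2007}. Similar ratios occur in the loop-by-loop Baikov representation of Feynman integrals \citep{FrellesvigPapadopoulos2017}.

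Section~\ref{sec:formalism} recalls the definitions and standard facts. Section~\ref{sec:tools} contains two lemmas, from which Section~\ref{sec:main} derives \eqref{eq:intro-formula} and the theorem. Sections~\ref{sec:apollonian} and~\ref{sec:test} evaluate \(H\) in examples, and Section~\ref{sec:conclusion} discusses the range of exponents.

\section{Formalism}
\label{sec:formalism}

\subsection{Complete monotonicity}

\begin{definition}[Complete monotonicity]
A smooth function \(f\) on \((0,\infty)^E\) is \emph{completely monotone} if \((-\partial)^\alpha f\ge0\) for every multi-index \(\alpha\).
\end{definition}

\begin{proposition}[Mixtures of exponentials]
\label{prop:laplace}
Let \((\Omega,\mu)\) be a positive measure space and let \(t\colon\Omega\to[0,\infty)^E\) be measurable. If \(f(x)=\int e^{-x\cdot t}\,d\mu\) is finite for all \(x\in(0,\infty)^E\), then \(f\) is completely monotone.
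\end{proposition}

\begin{proof}
Let \(\varepsilon>0\). On the region where all \(x_e>2\varepsilon\), the function \(t^\alpha e^{-x\cdot t}\) is bounded by a constant multiple of the integrable function \(\exp(-\varepsilon\sum_e t_e)\). Differentiation under the integral is thus allowed, and \((-\partial)^\alpha f=\int t^\alpha e^{-x\cdot t}\,d\mu\ge0\).
\end{proof}

\subsection{Spanning-tree polynomials and tree decompositions}

From now on \(G=(V,E)\) is a finite connected simple graph with \(n+1\) vertices. For \(x\in(0,\infty)^E\) and \(z\in\R^V\), put
\begin{equation}
        Q_x(z)=\sum_{ij\in E}x_{ij}(z_i-z_j)^2 .
\end{equation}
This form is nonnegative, and by connectedness it vanishes exactly on the constant vectors. We quote the theorem of \citet{Kirchhoff1847} as follows.

\begin{proposition}[Matrix-tree theorem]
\label{prop:matrix-tree}
Set any one coordinate of \(z\) equal to zero. The symmetric matrix of \(Q_x\) in the other \(n\) coordinates has determinant \(T_G(x)\).
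\end{proposition}

\begin{definition}[Treewidth]
A \emph{tree decomposition} of \(G\) is a finite tree whose nodes carry subsets of \(V\), called \emph{bags}, with two properties. The ends of each edge of \(G\) share a bag, and the nodes whose bags contain a given vertex form a nonempty subtree. For an integer \(k\), we have \(\tw(G)\le k\) if there is a tree decomposition whose bags have size at most \(k+1\).
\end{definition}

Fix such a decomposition. The following numbering is standard.

\begin{lemma}[Numbering from the root]
\label{lem:numbering}
The vertices can be numbered \(0,\dots,n\) so that, for each \(j\), a single bag contains \(j\) and the whole set
\begin{equation}
        N_j=\{\,i<j:\ i\text{ and }j\text{ share a bag}\,\}.
\end{equation}
In particular \(|N_j|\le k\).
\end{lemma}

\begin{proof}
Root the tree. Among the nodes whose bags contain \(v\), let \(\tau(v)\) be the one nearest the root. Number the vertices by nondecreasing depth of \(\tau(v)\). If \(i<j\) lie in the bag of a node \(\sigma\), then the path from \(\sigma\) to the root passes through \(\tau(j)\) and \(\tau(i)\), and it reaches \(\tau(j)\) no later than \(\tau(i)\). Every bag from \(\sigma\) to \(\tau(i)\) contains \(i\). Hence the bag of \(\tau(j)\) contains \(N_j\cup\{j\}\).
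\end{proof}

In what follows, any numbering with this property may be used.

\section{Quadratic-form and scaling tools}
\label{sec:tools}

\subsection{Completing squares}

The first lemma is sparse Gaussian elimination \citep{Rose1970}, applied to a form that vanishes on constants.

\begin{lemma}[Completing squares]
\label{lem:squares}
For each \(x\in(0,\infty)^E\) there are numbers \(d_j>0\) and linear forms \(m_j\) such that
\begin{equation}\label{eq:squares}
        Q_x(z)=\sum_{j=1}^n d_j\bigl(z_j-m_j(z)\bigr)^2,
        \qquad
        d_1\cdots d_n=T_G(x).
\end{equation}
The form \(m_j\) involves only the \(z_i\) with \(i\in N_j\), and its coefficients sum to \(1\). In particular \(N_j\ne\varnothing\) for \(j\ge1\).
\end{lemma}

\begin{proof}
Put \(q_n=Q_x\), and for \(j=n,\dots,1\) complete the square in \(z_j\):
\begin{equation}
        q_j(z_0,\dots,z_j)=d_j(z_j-m_j)^2+q_{j-1},
\end{equation}
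where \(m_j\) and \(q_{j-1}\) depend only on \(z_0,\dots,z_{j-1}\). The form \(q_n\) is nonnegative, and it is positive definite on \(\{z_0=0\}\). Both properties pass from \(q_j\) to \(q_{j-1}\), as one sees by taking \(z_j=m_j\). The second ensures at each step that \(d_j\), the coefficient of \(z_j^2\) in \(q_j\), is positive.

In every monomial \(z_iz_l\) of \(q_n\), the indices share a bag. If this holds for \(q_j\), then \(m_j\) involves only indices in \(N_j\). Since \(N_j\) lies in one bag, it then holds for \(q_{j-1}=q_j|_{z_j=0}-d_jm_j^2\) as well. So it holds for all \(j\).

We now have \(Q_x=q_0(z_0)+\sum_j d_j(z_j-m_j)^2\), with all terms nonnegative. The left side vanishes at \(z=(1,\dots,1)\), so \(q_0=0\) and \(m_j(1,\dots,1)=1\). Finally, on \(\{z_0=0\}\) the substitution \(y_j=z_j-m_j\) is triangular with unit diagonal. The determinant in Proposition~\ref{prop:matrix-tree} therefore equals \(d_1\cdots d_n\).
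\end{proof}

\subsection{Scaling about a point of a subspace}

\begin{lemma}[Scaling]
\label{lem:scaling}
Let \(A\subset\R^k\) be an affine subspace of dimension \(r<k\), and let \(\beta>r/2\). For all \(m\in A\) and \(d>0\),
\begin{equation}
        \int_{\R^k}e^{-d\|y-m\|^2}\dist(y,A)^{2\beta-k}\,dy=c_r\,d^{-\beta},
\end{equation}
where \(c_r\in(0,\infty)\) depends only on \(r\), \(k\) and \(\beta\).
\end{lemma}

\begin{proof}
After a rigid motion, \(m=0\) and \(A=\R^r\times\{0\}\). The substitution \(y=d^{-1/2}(u,v)\) turns the integral into \(d^{-\beta}\) times
\begin{equation}\label{eq:constant}
        c_r=\int_{\R^r}e^{-\|u\|^2}\,du\int_{\R^{k-r}}e^{-\|v\|^2}\|v\|^{2\beta-k}\,dv .
\end{equation}
The last integral converges at the origin because \(2\beta-k>-(k-r)\).
\end{proof}

\section{The bounded-treewidth theorem}
\label{sec:main}

Assume for now that \(n\ge1\), so that \(k\ge1\).

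\begin{definition}[Height product]
For \(\xi=(\xi_1,\dots,\xi_n)\in(\R^k)^n\), put \(\xi_0=0\), and let \(A_j\) be the affine span of \(\{\xi_i:i\in N_j\}\). The \emph{height product} is
\begin{equation}
        H(\xi)=\prod_{j=1}^n\dist(\xi_j,A_j).
\end{equation}
\end{definition}

A bag has at most \(k+1\) vertices, so outside a closed null set of placements \(\xi\) the points of each bag are affinely independent. We ignore this null set. Then \(\dim A_j=|N_j|-1\le k-1\), and \(H\) is positive and continuous.

\begin{proposition}[Height formula]
\label{prop:formula}
Let \(\beta>(k-1)/2\) and \(C=\prod_{j=1}^n c_{|N_j|-1}\). For every \(x\in(0,\infty)^E\),
\begin{equation}\label{eq:formula}
        \int_{(\R^k)^n}
        \exp\Bigl(-\sum_{ij\in E}x_{ij}\|\xi_i-\xi_j\|^2\Bigr)
        H(\xi)^{2\beta-k}\,d\xi
        =C\,T_G(x)^{-\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:squares} to each of the \(k\) coordinates. The integrand becomes
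\begin{equation}
        \prod_{j=1}^n e^{-d_j\|\xi_j-m_j(\xi)\|^2}\dist(\xi_j,A_j)^{2\beta-k}.
\end{equation}
Both \(m_j(\xi)\) and \(A_j\) depend only on \(\xi_1,\dots,\xi_{j-1}\). Moreover \(m_j(\xi)\in A_j\), since it is an affine combination of the \(\xi_i\) with \(i\in N_j\). By Tonelli's theorem we may integrate over \(\xi_n,\xi_{n-1},\dots,\xi_1\) in this order. When the turn of \(\xi_j\) comes, it occurs only in the \(j\)th factor. By Lemma~\ref{lem:scaling}, that factor integrates to \(c_{|N_j|-1}d_j^{-\beta}\) for almost every position of the earlier points. The product of these numbers is \(C\,(d_1\cdots d_n)^{-\beta}=C\,T_G(x)^{-\beta}\).
\end{proof}

\begin{theorem}[Main theorem: bounded treewidth]
\label{thm:main}
For every finite connected simple graph \(G=(V,E)\) with \(\tw(G)\le k\), and every \(\beta>0\) with \(\beta>(k-1)/2\), the function \(T_G^{-\beta}\) is completely monotone on \((0,\infty)^E\).
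\end{theorem}

\begin{proof}
If \(G\) has one vertex, then \(T_G=1\). Otherwise, by \eqref{eq:formula}, Proposition~\ref{prop:laplace} applies with \(t_{ij}=\|\xi_i-\xi_j\|^2\) and \(d\mu=C^{-1}H^{2\beta-k}\,d\xi\).
\end{proof}

\begin{corollary}[Partial \(3\)-trees]
Every connected graph of treewidth at most \(3\) lies in \(\calG_\beta\) for all \(\beta>1\).
\end{corollary}

\begin{proof}
This is the case \(k=3\).
\end{proof}

\begin{remark}[Complete graphs]
For \(K_{k+1}\) with a single bag, \(H=|\det(\xi_1,\dots,\xi_k)|\). Then \eqref{eq:formula} is the Riesz/Wishart integral for the reduced Laplacian, written in terms of the vectors \(\xi_j\) instead of their Gram matrix. The base case of the earlier proof thus comes out as a special case.
\end{remark}

\section{Application: finite Apollonian networks}
\label{sec:apollonian}

An Apollonian network grows from a plane triangle on \(\{0,1,2\}\). Each vertex \(j\ge3\) is put into a triangular face, with vertex set \(F_j\), and is joined to \(F_j\). Start with the bag \(\{0,1,2\}\), and attach each bag \(F_j\cup\{j\}\) to an earlier bag containing \(F_j\). This gives a tree decomposition with \(k=3\), in which \(N_1=\{0\}\), \(N_2=\{0,1\}\), and \(N_j=F_j\) for \(j\ge3\). Hence \eqref{eq:formula} holds for \(\beta>1\) with
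\begin{equation}
        H=2\area(\{0,1,2\})\prod_{j=3}^n\frac{3\vol(F_j\cup\{j\})}{\area(F_j)} .
\end{equation}
The areas and volumes are those of the triangles and tetrahedra spanned by the corresponding points of \(\R^3\).

\section{Application: \texorpdfstring{\(K_5-e\) and the wheel \(W_4\)}{K5-e and the wheel W4}}
\label{sec:test}

Take \(K_5-e\) on \(\{0,\dots,4\}\) with missing edge \(34\). Deleting \(12\) as well leaves \(W_4\), with hub \(0\) and rim \(1,3,2,4\). The bags \(\{0,1,2,3\}\) and \(\{0,1,2,4\}\) serve for both graphs. Both therefore satisfy \eqref{eq:formula}, for \(k=3\) and \(\beta>1\), with the same weight
\begin{equation}
        H=\frac{|\det(\xi_1,\xi_2,\xi_3)|\,|\det(\xi_1,\xi_2,\xi_4)|}{\|\xi_1\times\xi_2\|}.
\end{equation}
Polar coordinates in \eqref{eq:constant} give \(c_r=\pi^{k/2}\,\Gamma(\beta-r/2)/\Gamma((k-r)/2)\), so the constant is
\begin{equation}
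        C=c_0c_1c_2^2=2\pi^{9/2}\,\Gamma(\beta)\,\Gamma(\beta-\tfrac12)\,\Gamma(\beta-1)^2 .
\end{equation}

\section{Consequences, scope, and limitations}
\label{sec:conclusion}

The height formula gives the threshold a direct meaning. The inequality \(\beta>(k-1)/2\) says that \(2\beta-k>-1\), which is the condition for this power of the distance to a hyperplane to be locally integrable. For \(k\ge2\), complete monotonicity persists at \(\beta=(k-1)/2\), because each derivative of \(T_G^{-\beta}\) is continuous in \(\beta\). This agrees with the half-integer result of Scott and Sokal. No smaller threshold works for all graphs of treewidth \(k\), since \(K_{k+1}\notin\calG_\beta\) for \((k-2)/2<\beta<(k-1)/2\) \citep[Theorem~1.3(a) and the comment following it]{ScottSokal2014}.

Theorem~\ref{thm:main} covers the same graphs and exponents as the theorem of \citet{Salazar2026}. It gives a sufficient condition only, and we do not determine which graphs of treewidth at least \(4\) lie in \(\calG_\beta\) for \(1<\beta<3/2\).

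\end{document}
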